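\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}(\mathfrak{gl}_n)}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\boldsymbol{V}_{\!n,l}}
\newcommand{\MM}[1]{\mathcal{M}_n^{#1}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\adet}[1][\alpha]{\operatorname{det}^{(#1)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{\bfseries Alpha-determinant cyclic modules\\ and their exceptional values}
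\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\U$-module generated by the $l$-th power of the $\alpha$-determinant
embeds in $(\Sym^l\C^n)^{\otimes n}$, and $\alpha$ is called exceptional
when the embedding is not onto. Kimoto, Matsumoto and Wakayama proved that
for $n=2$ all exceptional values lie on the unit circle. For every $n$ we
find a region, independent of $l$, which is free of exceptional values.
It contains the disc $|\alpha|\le 1/(20(n-1))$, whose radius is optimal up
to the factor $20$, and a complex neighbourhood of the real interval
$|\alpha|<1/(n-1)$, both of whose endpoints are exceptional for $l=1$.
We also prove that, for a positive integer $k$, the value $1/k$ is
exceptional exactly when $l(k-1)<n-1$, and we determine the irreducible
decomposition at $\alpha=\pm1/k$ for all $k>n/2$ and all $l$.

\smallskip\noindent{\bfseries Keywords:}
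Alpha-determinant, cyclic modules, transition matrices, zero-free regions,
Segre variety, polarization operators.

\smallskip\noindent{\bfseries 2020 Mathematics Subject Classification:}
22E47, 15A15, 05E10.
\end{abstract}

\section{Introduction}

Fix $n\ge2$ and a matrix $X=(x_{ij})_{1\le i,j\le n}$ of variables.
The operators $E_{ij}=\sum_k x_{ik}\,\partial/\partial x_{jk}$ make the
polynomial ring in these variables a $\U$-module. For $l\ge1$, the
polynomials which are homogeneous of degree $l$ in every column of $X$
form a submodule
\[
\PP_l\cong(\Sym^l\C^n)^{\otimes n}
\cong\bigoplus_{\lambda\vdash nl}(\MM\lambda)^{\oplus K_{\lambda(l^n)}},
\]
where $\MM\lambda$ is irreducible of highest weight $\lambda$ and
$K_{\lambda\mu}$ is the Kostka number. The space $\PP_1$ contains
Vere-Jones's \emph{$\alpha$-determinant} \cite{V}
\[
\adet(X)=\sum_{\sigma\in\sym n}\alpha^{\nu(\sigma)}
x_{\sigma(1)1}\cdots x_{\sigma(n)n},
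\]
where $n-\nu(\sigma)$ is the number of orbits of $\sigma$. This is the
determinant at $\alpha=-1$ and the permanent at $\alpha=1$. Our subject is
the cyclic module
\[
\VV(\alpha)=\U\cdot\adet(X)^l\subset\PP_l .
\]
Let $\EE_{n,l}$ be the set of \emph{exceptional values}, that is, of those
$\alpha\in\C$ for which $\VV(\alpha)\ne\PP_l$, and put
$\EE_n=\bigcup_{l\ge1}\EE_{n,l}$.

Matsumoto and Wakayama \cite{MW} settled the case $l=1$. Their
decomposition is governed by the content polynomials
\[
f_\mu(\alpha)=\prod_{(i,j)\in\mu}\bigl(1+(j-i)\alpha\bigr)\qquad(\mu\vdash n),
\]
and it gives $\EE_{n,1}=\{\pm1/k\mid 1\le k<n\}$. For general $l$, Kimoto,
Matsumoto and Wakayama \cite{KMW} showed that the multiplicity of
$\MM\lambda$ in $\VV(\alpha)$ is the rank of a polynomial matrix
$F^\lambda_{n,l}(\alpha)$, the \emph{transition matrix}, and hence that
each $\EE_{n,l}$ is finite. Their main result locates the exceptional
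values when $n=2$. The transition matrices are then essentially Jacobi
polynomials, and the theory of their zeros gives
\begin{equation}\label{eq:circle}
\EE_2\subset\{\alpha\in\C\mid|\alpha|=1\}.
\end{equation}
The strength of \eqref{eq:circle} is that it holds for all $l$ at once.

Much less is known for $n\ge3$. Kimoto \cite{K}, \cite[Appendix]{KMW}
expressed the transition matrices through spherical functions on
$\sym{nl}$. They were evaluated in \cite{KMW} for $\lambda=(nl)$, for
$\lambda=(nl-1,1)$ and for $(n,l)=(3,2)$. The module $\VV(1)$ is the image
of the Foulkes--Howe map. It equals $\Sym^n(\Sym^l\C^n)$ for large $l$ by
a theorem of Brion \cite{Br}, and for $l\ge n(n-1)$ by a recent theorem of
OpenAI \cite{O}. To our knowledge, however, no nonempty open subset of $\C$
was known to be disjoint from $\EE_n$ for any $n\ge3$.

In this article we find such sets for every $n$. Our main result
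(Theorem \ref{thm:disc}) is that
\begin{equation}\label{eq:main}
|\alpha|\le\frac1{20(n-1)}\quad\Longrightarrow\quad
\VV(\alpha)\cong(\Sym^l\C^n)^{\otimes n}\ \text{ for all }l\ge1 .
\end{equation}
Since $-1/(n-1)$ belongs to every $\EE_{n,l}$, this determines the least
modulus of a point of $\EE_{n,l}$ within a factor $20$, for all $n$ and
$l$. The theorem also bounds the eigenvalues of the transition matrices
from below, and it allows the $l$ factors to have different parameters.
Along the real axis we obtain the exact range
(Theorem \ref{thm:interval}):
\begin{equation}\label{eq:interval}
\overline{\EE_n}\cap\Bigl(-\frac1{n-1},\frac1{n-1}\Bigr)=\emptyset ,
\end{equation}
where the closure is taken in $\C$. We then turn to the values $\pm1/k$,
with $k$ a positive integer, and prove (Theorem \ref{thm:singular}) that
\begin{gather*}
\VV(1/k)=\PP_l\iff l(k-1)\ge n-1,\\
\VV(-1/k)\cong\bigoplus_{\lambda\vdash nl,\ \lambda_1\le kl}
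(\MM\lambda)^{\oplus K_{\lambda(l^n)}}\qquad(k>n/2).
\end{gather*}

Thus \eqref{eq:main} and \eqref{eq:interval} are versions, for all $n$, of
the assertion that $\EE_2$ has no point inside the unit circle. The
assertion that it has no point outside does not extend to any $n\ge3$
(Proposition \ref{prop:outside}). The constant $20$ is not sharp, and for
$n=2$ the statement \eqref{eq:circle} is more precise than ours. We do not
know whether $20$ can be replaced by $1$ in general.

Section 2 describes the operator behind the transition matrices.
Sections 3 and 4 prove \eqref{eq:main} and \eqref{eq:interval} by two
maximum principles, neither of which needs a formula for these matrices.
Section 5 treats the values $\pm1/k$ and evaluates the transition matrices
of all hooks. Section 6 concerns the values of $\alpha$ which are left
over.

\section{Preliminaries on the transition matrices}

We write $[n]=\{1,\dots,n\}$ and $V=\C^n$. Tensor powers of $V$ carry the
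standard hermitian inner product, linear in the first argument, and
$|\cdot|$ is the associated norm. For $v\in V$ and $j\in[n]$ put
$v^{(j)}=\sum_i v_ix_{ij}$. The action of $\U$ comes from the action of
$GL_n$ by the algebra automorphisms $v^{(j)}\mapsto(gv)^{(j)}$.
For a matrix $Y$ with columns $y_1,\dots,y_n\in V$, put
\[
[Y]=y_1^{(1)}y_2^{(2)}\cdots y_n^{(n)}.
\]
We identify $W=V^{\otimes n}$ with $\PP_1$ by
$y_1\otimes\dots\otimes y_n\mapsto[Y]$. The set $\Sigma\subset W$ of all
$[Y]$ is the cone over the Segre variety. The powers $s^l$ ($s\in\Sigma$)
span $\PP_l$, because $l$-th powers span $\Sym^lV$.

Define an intertwiner $A_\alpha$ of $W$ by
\[
A_\alpha[Y]=\sum_{\sigma\in\sym n}\alpha^{\nu(\sigma)}
y_{\sigma(1)}^{(1)}\cdots y_{\sigma(n)}^{(n)} .
\]
It acts on the $\MM\mu$-isotypic component $W_\mu$ of $W$ as the scalar
$f_\mu(\alpha)$ (see \cite{MW} or \cite[Appendix]{KMW}). These components
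are mutually orthogonal. We have $g\cdot\adet(X)=A_\alpha[g]$ for
$g\in GL_n$. As $GL_n$ is connected and dense in the space of matrices,
\begin{equation}\label{eq:span}
\VV(\alpha)=\operatorname{span}\{(A_\alpha s)^l\mid s\in\Sigma\}.
\end{equation}

Let $\pi:W^{\otimes l}\to\PP_l$ be the multiplication map. The group
$\sym l^n$ acts on $W^{\otimes l}=V^{\otimes nl}$ by permuting the $l$
copies of $V$ attached to each column. The map $\pi$ is unchanged by this
action and is bijective on the subspace of invariants. Let $\iota$ be the
inverse of this bijection, and give $\PP_l$ the inner product for which
$\iota$ is an isometry. Then $\pi=\iota^*$, and $\iota(s^l)=s^{\otimes l}$
for $s\in\Sigma$. The operator
\begin{equation}\label{eq:T}
T_\alpha=\pi\circ A_\alpha^{\otimes l}\circ\iota
\end{equation}
satisfies $T_\alpha(s^l)=(A_\alpha s)^l$. It is therefore the unique
intertwiner of $\PP_l$ which sends $\adet[0](X)^l$ to $\adet(X)^l$, and its
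image is $\VV(\alpha)$. The transition matrix $F^\lambda_{n,l}(\alpha)$ of
\cite{KMW} is the matrix of $T_\alpha$ on the highest weight vectors of
weight $\lambda$, and \eqref{eq:T} is Kimoto's formula \cite{K} in a
different notation. The set $\EE_{n,l}$ is the zero set of the polynomial
$\det T_\alpha$, and $T_0$ is the identity.

For a subspace $R\subset W$, let $R^l\subset\PP_l$ be the span of the
products of $l$ elements of $R$.

\begin{lem}\label{lem:positive}
If $A_\alpha$ is positive semidefinite with image $R$, then
$\VV(\alpha)=R^l$. In particular, $\EE_n$ contains no real $\alpha$ with
$|\alpha|<1/(n-1)$.
\end{lem}

\begin{proof}
We have $T_\alpha=SS^*$ with $S=\pi\circ(A_\alpha^{1/2})^{\otimes l}$.
Hence $T_\alpha$ has the same image as $S$, which is $R^l$. For real
$\alpha$ with $|\alpha|<1/(n-1)$ all $f_\mu(\alpha)$ are positive, so
$R=W$.
\end{proof}

\section{The cyclic modules $\VV(\alpha)$ for small $\alpha$}

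\subsection{A disc without exceptional values}

\begin{thm}\label{thm:disc}
Let $n\ge2$, $l\ge1$ and $0<t\le1/20$. If $\alpha_1,\dots,\alpha_l\in\C$
have modulus at most $t/(n-1)$, then
\[
\U\cdot\prod_{a=1}^l\adet[\alpha_a](X)=\PP_l
\cong\bigoplus_{\lambda\vdash nl}(\MM\lambda)^{\oplus K_{\lambda(l^n)}} .
\]
Moreover, if $|\alpha|\le t/(n-1)$, then every eigenvalue of every
$F^\lambda_{n,l}(\alpha)$ has modulus at least $(1-7t)^{nl}$.
\end{thm}

\begin{example}\label{ex:top}
By \cite{KMW}, or by Proposition \ref{prop:hook} below,
$F^{(nl)}_{n,l}(\alpha)=\prod_{j=1}^{n-1}(1+j\alpha)^l$. This vanishes at
$\alpha=-1/(n-1)$, and it is at most $e^{-tnl/2}$ at $\alpha=-t/(n-1)$.
So both the radius of the disc and the logarithm of the eigenvalue bound
are optimal up to absolute constants. \qed
\end{example}

We deduce the theorem from an inequality for a wider class of immanants.
By a \emph{cycle} we mean a cyclic permutation $c$ of length $|c|\ge2$,
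and we use the same letter for its support. A function
$\theta:\sym n\to\C$ is \emph{multiplicative} if $\theta(\sigma)$ is the
product of the $\theta(c)$ over the cycles $c$ of $\sigma$. It need not be
a class function. Let $\mathbb{B}$ be the set of matrices $Y$ whose columns
have norm at most $1$.

\begin{prop}\label{prop:contraction}
Let $\theta_1,\dots,\theta_l$ be multiplicative, and put
\[
D_a(Y)=\sum_{\sigma\in\sym n}\theta_a(\sigma)\prod_{j=1}^n y_{\sigma(j)}^{(j)} .
\]
Suppose that $\rho>0$ and $\varepsilon\ge0$ satisfy
\begin{equation}\label{eq:hyp}
\sum_{c\ni i}|\theta_a(c)|\,\rho^{1-|c|}\le\varepsilon
\quad(a\in[l],\ i\in[n]),\qquad
\rho+\varepsilon+\frac{2\varepsilon}\rho<1 ,
\end{equation}
where the sum is over the cycles through $i$. Then every linear form $L$ on
$\PP_l$ satisfies
\begin{equation}\label{eq:ineq}
\max_{Y\in\mathbb{B}}\bigl|L\bigl(D_1(Y)\cdots D_l(Y)\bigr)\bigr|
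\ \ge\ \rho^{nl}\max_{Y\in\mathbb{B}}\bigl|L([Y]^l)\bigr| .
\end{equation}
\end{prop}

\subsection{Proof of Proposition \ref{prop:contraction}}

We maximize $|L|$ over a family of products which contains those on both
sides of \eqref{eq:ineq}, and show that the maximum is attained on the left
side. The weights are modelled on the Kirkwood--Salsburg method for polymer
systems \cite{GK}. For zero-free regions of a similar flavour, obtained for
the permanent by a different induction, see Barvinok \cite{Ba}. We need a
classical inequality which goes back to Kellogg \cite{Ke}.

\begin{lem}\label{lem:kellogg}
Let $\varphi$ be a homogeneous polynomial of degree $m$ on $V$ with
$|\varphi|\le M$ on the unit ball. Then its directional derivatives satisfy
$|\partial_v\varphi(y)|\le mM$ for $|y|,|v|\le1$.
\end{lem}

\begin{proof}
After multiplying $v$ by a scalar of modulus one, we may assume that
$\re\ip vy=0$. Then $\varphi(y\cos s+v\sin s)$ is a trigonometric
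polynomial of degree at most $m$ which is bounded by $M$. By Bernstein's
inequality, its derivative at $s=0$ is bounded by $mM$.
\end{proof}

For $U\subset[n]$ put
\[
D_{a,U}(Y)=\sum_{\sigma\in\mathfrak{S}(U)}\theta_a(\sigma)
\prod_{j\in U}y_{\sigma(j)}^{(j)},
\]
so that $D_{a,\emptyset}=1$ and $D_{a,[n]}=D_a$. This is linear in $y_j$
for $j\in U$ and does not involve the other columns of $Y$. An
\emph{$a$-factor at $Y$ with set $U$} is an element of $W$ of the form
\begin{equation}\label{eq:factor}
D_{a,U}(Y)\prod_{j\notin U}\bigl(\rho\,v_j^{(j)}\bigr),
\qquad v_j\in V,\ |v_j|\le1 .
\end{equation}
Let $M$ be the maximum of $|L(g_1\cdots g_l)|$, where $Y$ runs over
$\mathbb{B}$ and each $g_a$ runs over the $a$-factors at $Y$. It exists by
compactness. Let $\mathcal{C}_a(Y)$ be the set of sums $\sum_k c_kg_k$ of
$a$-factors at $Y$ with $c_k\in\C$ and $\sum_k|c_k|\le1$. By
multilinearity,
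\begin{equation}\label{eq:bound}
|L(g_1\cdots g_l)|\le M\qquad
\text{whenever $Y\in\mathbb{B}$ and $g_a\in\mathcal{C}_a(Y)$ for all $a$.}
\end{equation}

\begin{lem}\label{lem:key}
Let $Y\in\mathbb{B}$, and for each $a$ let $g_a$ be an $a$-factor at $Y$
with set $U_a$. If some $U_a$ is different from $[n]$, then
\[
|L(g_1\cdots g_l)|\le(\rho+\varepsilon+2\varepsilon/\rho)\,M .
\]
\end{lem}

\begin{proof}
We may assume that $i\notin U_1$ for some $i$. Put $y=y_i$ and
\[
J=\{1\}\cup\{a\mid i\in U_a\},\qquad m=|J| .
\]
For $u\in V$, let $Y_u$ be $Y$ with its $i$-th column replaced by $u$.
For $a\in J$, let $p_a$ be the product of those factors $\rho v_j^{(j)}$ in
the expression \eqref{eq:factor} of $g_a$ for which $j\ne i$, and put
\[
h_a=D_{a,U_a\setminus\{i\}}(Y)\,p_a,\qquad
G_a(u)=D_{a,U_a\cup\{i\}}(Y_u)\,p_a .
\]
Then $G_a(u)$ is linear in $u$ and is an $a$-factor at $Y_u$. Moreover,
\[
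g_1=\rho\,v^{(i)}h_1\ \text{ for some $v$ with }|v|\le1,\qquad
g_a=G_a(y)\ \text{ for }a\in J\setminus\{1\}.
\]

We sort the permutations in $G_a(u)$ according to the orbit of $i$. This
gives
\begin{equation}\label{eq:expand}
G_a(u)=u^{(i)}h_a+r_a(u),\qquad
r_a(u)=\sum_{c}\theta_a(c)\,D_{a,U_a\setminus c}(Y)\,p_a
\prod_{j\in c}\tilde y_{c(j)}^{\,(j)},
\end{equation}
where $c$ runs over the cycles with $i\in c\subset U_a\cup\{i\}$ and the
$\tilde y_j$ are the columns of $Y_u$. If $|u|\le1$, the term of $c$ is
$\theta_a(c)\rho^{-|c|}$ times an $a$-factor at $Y$ with set
$U_a\setminus c$. Hence \eqref{eq:hyp} shows that
\begin{equation}\label{eq:members}
G_a(y)\in\mathcal{C}_a(Y),\qquad
\rho\,u^{(i)}h_a\in\mathcal{C}_a(Y),\qquad
r_a(u)\in\frac\varepsilon\rho\,\mathcal{C}_a(Y)
\end{equation}
for $a\in J$ and $|u|\le1$.

Consider the homogeneous polynomial of degree $m$
\[
\varphi(u)=L\Bigl(\prod_{a\in J}G_a(u)\prod_{b\notin J}g_b\Bigr).
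\]
For $b\notin J$ we have $i\notin U_b$, so $g_b$ is also a $b$-factor at
$Y_u$. Thus $|\varphi(u)|\le M$ for $|u|\le1$. Now
$\rho\,\partial_v\varphi(y)=\sum_{a\in J}S_a$, where
\[
S_a=L\Bigl(\rho\,G_a(v)\prod_{b\in J\setminus\{a\}}G_b(y)
\prod_{b\notin J}g_b\Bigr),
\]
and Lemma \ref{lem:kellogg} gives
\begin{equation}\label{eq:average}
\Bigl|\frac1m\sum_{a\in J}S_a\Bigr|\le\rho M .
\end{equation}

We compare each $S_a$ with $S=L(g_1\cdots g_l)$. For $a=1$ we have
$\rho G_1(v)-g_1=\rho\,r_1(v)$, so $|S_1-S|\le\varepsilon M$ by
\eqref{eq:bound} and \eqref{eq:members}. For $a\in J\setminus\{1\}$ we use
the identity
\[
(y^{(i)}h_1)(v^{(i)}h_a)=(v^{(i)}h_1)(y^{(i)}h_a)
\]
in the polynomial ring. Together with \eqref{eq:expand}, it yields
\[
\rho\,G_1(y)G_a(v)-g_1g_a
=G_1(y)\cdot\rho\,r_a(v)+r_1(y)\cdot\rho\,v^{(i)}h_a-g_1\cdot r_a(y).
\]
Multiply this by $\prod_{b\ne1,a}g_b$ and apply $L$. The left side becomes
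$S_a-S$. By \eqref{eq:bound} and \eqref{eq:members}, the three terms on the
right are bounded by $\varepsilon M$, $\varepsilon M/\rho$ and
$\varepsilon M/\rho$. Therefore
$|S_a-S|\le(\varepsilon+2\varepsilon/\rho)M$ for all $a\in J$, and the
lemma follows from \eqref{eq:average}.
\end{proof}

Taking every $U_a$ empty, we see that $M$ is at least the right side of
\eqref{eq:ineq}. If $M=0$, there is nothing more to prove. If $M>0$, then
by Lemma \ref{lem:key} and \eqref{eq:hyp} the maximum is attained only when
every $U_a$ is $[n]$, so $M$ equals the left side of \eqref{eq:ineq}.
This proves Proposition \ref{prop:contraction}. \qed

\subsection{Proof of Theorem \ref{thm:disc}}

Take $\theta_a(\sigma)=\alpha_a^{\nu(\sigma)}$, $\rho=1-7t$ and
$\varepsilon=5t/3$. There are at most $(n-1)^q$ cycles of length $q+1$
through a given point, and $\theta_a$ takes the value $\alpha_a^q$ on each.
Since $t\le1/20$, we get
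\[
\sum_{c\ni i}|\theta_a(c)|\rho^{1-|c|}
\le\sum_{q\ge1}\Bigl(\frac t\rho\Bigr)^q=\frac t{1-8t}\le\varepsilon .
\]
Also $\rho\ge13/20$, so
\[
\varepsilon\Bigl(1+\frac2\rho\Bigr)\le\frac{5t}3\cdot\frac{53}{13}
=\frac{265}{39}\,t<7t=1-\rho .
\]
Hence \eqref{eq:hyp} holds.

As in \eqref{eq:span}, the module generated by
$\prod_a\adet[\alpha_a](X)$ is spanned by the products
$D_1(Y)\cdots D_l(Y)$. By \eqref{eq:ineq}, a linear form which vanishes on
it vanishes on all $[Y]^l$, and so is zero. This is the first assertion.
If $\tau$ is an eigenvalue of $T_\alpha$, choose $L\ne0$ with
$L\circ T_\alpha=\tau L$. Then $L((A_\alpha[Y])^l)=\tau L([Y]^l)$, and
\eqref{eq:ineq} with all $\alpha_a=\alpha$ gives $|\tau|\ge\rho^{nl}$. \qed

\section{The cyclic modules $\VV(\alpha)$ near the real axis}

\subsection{A neighbourhood of the interval of positivity}

By Lemma \ref{lem:positive}, the interval in \eqref{eq:interval} contains
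no exceptional value. This does not prevent the sets $\EE_{n,l}$ from
approaching the interval as $l$ grows. We show that they do not.

\begin{thm}\label{thm:interval}
For each $n\ge2$ there is an open set $\Omega_n\subset\C$ containing the
real interval $(-1/(n-1),1/(n-1))$ such that $\VV(\alpha)=\PP_l$ for all
$\alpha\in\Omega_n$ and all $l\ge1$.
\end{thm}

The interval cannot be enlarged, as its endpoints lie in $\EE_{n,1}$. The
theorem rests on the following uniqueness statement. For a quadric
hypersurface, it is close to the theorem of Brelot and Choquet \cite{BC}
that a nonzero harmonic polynomial has no nonconstant nonnegative factor.

\begin{prop}\label{prop:unique}
Let $Z\subset W$ be the cone over a smooth projective variety whose ideal
is generated by quadrics. There is $\delta>0$ with the following property.
Let $l\ge1/\delta$, and let $B\in GL(W)$ satisfy $\|B-1\|\le\delta$ in the
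operator norm. If a linear combination $G$ of the polynomials
$w\mapsto\ip wz^l$ $(z\in Z)$ vanishes on $BZ$, then $G=0$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:unique}}

Let $Q_j(w)=\sum_k\ip w{h_{jk}}^2$ be finitely many quadrics generating the
ideal of $Z$, each written as a sum of squares. Since
$\sum_k\ip{h_{jk}}z^2=\overline{Q_j(z)}=0$ for $z\in Z$, we have
\begin{equation}\label{eq:pde}
\sum_k\partial_{h_{jk}}^2G=0\qquad\text{for all }j .
\end{equation}
Below, the constants in $O(\cdot)$ depend only on $Z$ and the $h_{jk}$.
We use two consequences of smoothness. The first is
\begin{equation}\label{eq:G1}
\dist(w,Z)=O\bigl(\max_j|Q_j(w)|\bigr)\qquad(1/2\le|w|\le2).
\end{equation}
Indeed, near a nonzero point of $Z$ some of the $Q_j$ form part of a
coordinate system and cut out $Z$. Near a point outside $Z$ the maximum is
bounded below. So \eqref{eq:G1} follows by compactness. The second is that,
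if $\|B-1\|\le1/2$ and $\zeta$ is a unit normal vector to $BZ$ at
$z_0\ne0$, then
\begin{equation}\label{eq:G2}
|\ip{z_1-z_0}\zeta|=O\bigl(|z_1-z_0|^2/|z_0|\bigr)\qquad(z_1\in BZ).
\end{equation}
For $B=1$, the distance from $z_1-z_0$ to the tangent space at $z_0$ obeys
this bound by Taylor's formula, compactness and homogeneity. Applying $B$
changes all lengths by a factor between $1/2$ and $3/2$.

We take $\delta=\eta^2$, where $0<\eta\le1/2$ is to be small, and suppose
that $G\ne0$. Put
\[
N(w)=|w|+\eta\dist(w,BZ).
\]
The function $|G|/N^l$ is homogeneous of degree $0$, so it attains its
maximum at a unit vector $w_0$. Put $N_0=N(w_0)\in[1,2]$ and rescale $G$
so that $G(w_0)=1$. Then $|G|\le(N/N_0)^l$ on $W$. Since $G$ vanishes on
$BZ$, the distance $d$ from $w_0$ to $BZ$ is positive. Let $z_0\in BZ$ be
a point nearest to $w_0$, and put
\[
\zeta=\frac{w_0-z_0}d,\qquad \xi=w_0+\eta\zeta=z_0+(d+\eta)\zeta .
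\]

We show that $\xi$ is very close to $Z$. For $h\in W$ we have
\begin{align*}
|w_0+h|&\le1+\re\ip h{w_0}+\tfrac12|h|^2,\\
\dist(w_0+h,BZ)&\le|d\zeta+h|
\le d+\re\ip h\zeta+\min\{2|h|,\,|h|^2/(2d)\}.
\end{align*}
By the inequality $s\le e^{s-1}$, the entire function
$g(h)=G(w_0+h)\exp(-l\ip h\xi/N_0)$ therefore satisfies
\[
g(0)=1,\qquad
|g(h)|\le\exp\Bigl(\tfrac l2|h|^2+l\eta\min\{2|h|,\,|h|^2/(2d)\}\Bigr).
\]
The exponent is quadratic for small $h$, so the differential of $g$
vanishes at $0$. On the ball $|h|\le1/(l\eta)$ we have $|g|\le e^3$,
because $l\eta^2\ge1$. Cauchy's estimate gives
$|\partial_h^2g(0)|\le2e^3l^2\eta^2|h|^2$ for all $h$, and hence
\[
\partial_h^2G(w_0)=l^2N_0^{-2}\ip h\xi^2+O(l^2\eta^2|h|^2).
\]
Substituting this in \eqref{eq:pde}, we get $Q_j(\xi)=O(\eta^2)$ for all
$j$. By \eqref{eq:G1}, $\dist(\xi,Z)=O(\eta^2)$.

Since $\|B-1\|\le\eta^2$, there is $z_1\in BZ$ with $|\xi-z_1|=O(\eta^2)$.
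It follows that $d\le|w_0-z_1|=O(\eta)$ and $|z_1-z_0|=O(\eta)$. For small
$\eta$ we thus have $|z_0|\ge1/2$, and $\zeta$ is normal to $BZ$ at $z_0$
by the choice of $z_0$. Now \eqref{eq:G2} gives
\[
\eta<d+\eta=\ip{\xi-z_0}\zeta
\le|\xi-z_1|+|\ip{z_1-z_0}\zeta|=O(\eta^2).
\]
This is impossible once $\eta$ is smaller than a constant which does not
depend on $l$, $B$ or $G$. \qed

\subsection{Proof of Theorem \ref{thm:interval}}

Let $\alpha_0$ be a point of the interval. Then $A_{\alpha_0}$ is positive
definite. Put $C=A_{\alpha_0}^{1/2}$ and $Z=C\Sigma$. The Segre variety is
smooth and its ideal is generated by quadrics, so Proposition
\ref{prop:unique} provides a number $\delta$ for $Z$. For all $\alpha$ in
some complex neighbourhood of $\alpha_0$, the operator
$B=C^{-1}A_\alpha C^{-1}$ is invertible and $\|B-1\|\le\delta$.

Take such an $\alpha$, let $l\ge1/\delta$, and let $L$ be a linear form on
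$\PP_l$ which vanishes on $\VV(\alpha)$. Put $G(w)=L((Cw)^l)$. For
$s\in\Sigma$ we have $G(BCs)=L((A_\alpha s)^l)=0$, so $G$ vanishes on $BZ$.
The form $L$ is a linear combination of evaluations at numerical matrices,
and the value of $Cw\in\PP_1$ at a matrix $X_0$ is
$\ip{Cw}{[\overline{X_0}]}=\ip w{C[\overline{X_0}]}$. Hence $G$ is a linear
combination of the $\ip wz^l$ with $z\in Z$. By the proposition $G=0$, and
so $L=0$.

Thus our neighbourhood misses $\EE_{n,l}$ for all $l\ge1/\delta$. The union
of the remaining $\EE_{n,l}$ is a finite set, and it does not contain
$\alpha_0$ by Lemma \ref{lem:positive}. Removing it, we obtain a
neighbourhood of $\alpha_0$ which misses $\EE_n$. \qed

\section{The cyclic modules $\VV(\pm1/k)$}

\subsection{Explicit irreducible decompositions}

\begin{thm}\label{thm:singular}
Let $n\ge2$, and let $k$ and $l$ be positive integers.
\begin{enumerate}
\item[\upshape(1)] $\VV(1/k)=\PP_l$ if and only if $l(k-1)\ge n-1$.
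\item[\upshape(2)] If $k>n/2$, then
\[
\VV(-1/k)\cong\bigoplus_{\lambda\vdash nl,\ \lambda_1\le kl}
(\MM\lambda)^{\oplus K_{\lambda(l^n)}} .
\]
\end{enumerate}
\end{thm}

For $k>n/2$, part (1) gives $\VV(1/k)=\PP_l$ for all $l\ge2$. Together with
\cite{MW}, the theorem therefore determines both modules $\VV(\pm1/k)$ for
these $k$ and every $l$. The obstruction in part (1) comes from a hook.
Kimoto \cite[Appendix]{KMW} showed that the transition matrices of hooks
are scalar, and we can evaluate the scalars.

\begin{prop}\label{prop:hook}
For $0\le r\le n-1$, the matrix $F^{(nl-r,1^r)}_{n,l}(\alpha)$ is the
scalar
\[
\frac1{l^r}\sum_{\substack{r_1,\dots,r_l\ge0\\ r_1+\dots+r_l=r}}
\frac{r!}{r_1!\cdots r_l!}\prod_{a=1}^lf_{(n-r_a,1^{r_a})}(\alpha).
\]
\end{prop}

\begin{example}
For $n=3$ and $l=r=2$ the formula gives
\[
\tfrac12\bigl(f_{(3)}f_{(1^3)}+f_{(2,1)}^2\bigr)
=\tfrac12(1-\alpha^2)(2-5\alpha^2),
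\]
which is the value found in \cite[Example 5.1]{KMW}. \qed
\end{example}

\begin{example}
Part (2) needs some restriction on $k$. Let $n=6$ and $k=l=2$. By Lemma
\ref{lem:positive}, $\VV(-1/2)$ is a quotient of $\Sym^2R$, where
$R=\bigoplus_{\mu_1\le2}W_\mu$. The only such $\mu$ contained in $(4^3)$ is
$(2^3)$, which has multiplicity $5$ in $W$. So $\MM{(4^3)}$ has
multiplicity at most $\dim\Sym^2\C^5=15$ in $\VV(-1/2)$, whereas
$K_{(4^3)(2^6)}=16$. This reflects the classical fact that the invariants
of six points in the plane are not generated in degree one. \qed
\end{example}

\subsection{Proof of Proposition \ref{prop:hook}}

Put $P(X)=x_{11}x_{12}\cdots x_{1n}$ and
$\xi_p(X)=(x_{p+1,j}/x_{1j})_{j\in[n]}$ for $p\in[r]$. For an alternating
$r$-linear form $\omega$ on $\C^n/\C(1,\dots,1)$, put
\[
h_\omega=P(X)^l\,\omega\bigl(\xi_1(X),\dots,\xi_r(X)\bigr).
\]
This lies in $\PP_l$, since each monomial of $\omega$ involves $r$ distinct
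columns. It has weight $(nl-r,1^r)$, and it is unchanged when a multiple of
a row of $X$ is added to a later row. The map $\omega\mapsto h_\omega$ is
injective, and the forms $\omega$ make up a space of dimension
$\binom{n-1}r=K_{(nl-r,1^r)(l^n)}$. So the $h_\omega$ are all the highest
weight vectors of this weight.

We regard elements of $W^{\otimes l}$ as polynomials in $l$ matrices
$X_1,\dots,X_l$, so that $\pi$ is the substitution $X_a=X$. For a map
$\tau:[r]\to[l]$, put
\[
h_{\omega,\tau}=P(X_1)\cdots P(X_l)\,
\omega\bigl(\xi_1(X_{\tau(1)}),\dots,\xi_r(X_{\tau(r)})\bigr)\in W^{\otimes l}.
\]
Then $\pi(h_{\omega,\tau})=h_\omega$. Averaging over $\tau$ replaces the
$p$-th argument of $\omega$ by $l^{-1}\sum_a\xi_p(X_a)$, which is invariant
under $\sym l^n$. Hence
\[
\iota(h_\omega)=l^{-r}\sum_\tau h_{\omega,\tau}.
\]
Let $r_a=|\tau^{-1}(a)|$. As a function of $X_a$ alone, $h_{\omega,\tau}$
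is, after a permutation of the rows, a vector of the type $h_{\omega'}$
with $(l,r)$ replaced by $(1,r_a)$. It therefore lies in
$W_{(n-r_a,1^{r_a})}$. Consequently $A_\alpha^{\otimes l}$ multiplies
$h_{\omega,\tau}$ by $\prod_af_{(n-r_a,1^{r_a})}(\alpha)$, and the
proposition follows from \eqref{eq:T}. \qed

\subsection{Proof of Theorem \ref{thm:singular} (1)}

The number $f_\mu(1/k)$ is positive if $\mu$ has at most $k$ rows, and zero
otherwise. If $l(k-1)<n-1$, then every term of the sum in Proposition
\ref{prop:hook} with $r=n-1$ has some $r_a\ge k$, and so vanishes at
$\alpha=1/k$. Hence $1/k\in\EE_{n,l}$.

For the converse we need a spanning set of $\PP_l$ in which neighbouring
columns share all but one of their factors. The proof cancels polarization
operators one at a time. This device is used for the Foulkes--Howe map by
Ikenmeyer \cite{I}, in his proof of McKay's theorem \cite{M}, and in
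\cite{O}.

\begin{lem}\label{lem:window}
For every $q\ge1$, the space $(\Sym^lV)^{\otimes q}$ is spanned by the
tensors
\[
u_1u_2\cdots u_l\otimes u_2u_3\cdots u_{l+1}\otimes\dots\otimes
u_qu_{q+1}\cdots u_{q+l-1}\qquad(u_1,\dots,u_{q+l-1}\in V).
\]
\end{lem}

\begin{proof}
The case $q=1$ is clear. Let $q\ge2$, and let $L$ be a linear form which
vanishes on these tensors. With one more vector variable $y$, put
\[
\varphi=L(y^l\otimes u_2\cdots u_{l+1}\otimes\dots\otimes u_q\cdots u_{q+l-1}),
\qquad
\Delta_s=\sum_{p=1}^nu_{s,p}\frac\partial{\partial y_p}.
\]
The assumption says that $\Delta_1\Delta_2\cdots\Delta_l\varphi=0$.

Consider the inner product on polynomials for which multiplication by each
variable is adjoint to differentiation by it. If $\psi$ is homogeneous of
degree $a$ in $y$ and of degree $b$ in $u_s$, then
$[\Delta_s^*,\Delta_s]\psi=(a-b)\psi$, so that
$\|\Delta_s\psi\|^2\ge(a-b)\|\psi\|^2$. Thus $\Delta_s\psi=0$ implies
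$\psi=0$ when $a>b$.

For $s\in[l]$, the polynomial $\Delta_{s+1}\cdots\Delta_l\varphi$ is
homogeneous of degree $s$ in $y$ and of degree $\min\{s,q\}-1<s$ in $u_s$.
We may therefore cancel $\Delta_1,\Delta_2,\dots,\Delta_l$ in turn, and we
get $\varphi=0$. By induction on $q$, the form $L$ vanishes on
$y^l\otimes(\Sym^lV)^{\otimes(q-1)}$ for every $y$. Hence $L=0$.
\end{proof}

Suppose now that $l(k-1)\ge n-1$, that is, $n+l-1\le kl$. By Lemma
\ref{lem:positive}, $\VV(1/k)=R^l$, where $R$ is the sum of the $W_\mu$
for which $\mu$ has at most $k$ rows. By Schur--Weyl duality, $R$ contains
$[Y]$ whenever $\rk Y\le k$. By Lemma \ref{lem:window}, $\PP_l$ is spanned
by the products
\[
\prod_{j=1}^n\prod_{s=j}^{j+l-1}u_s^{(j)}=[Y_1][Y_2]\cdots[Y_l],
\]
where the $j$-th column of $Y_a$ is $u_s$ for the unique
$s\in\{j,\dots,j+l-1\}$ with $s\equiv a\pmod l$. Each residue class has at
most $k$ members in $[n+l-1]$. So $\rk Y_a\le k$ for all $a$, and the
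product lies in $R^l$. \qed

\subsection{Proof of Theorem \ref{thm:singular} (2)}

For distinct $i,j\in[n]$, call $u^{(i)}v^{(j)}-v^{(i)}u^{(j)}$ a
\emph{minor on $\{i,j\}$}, and call $v^{(j)}$ a \emph{linear factor at
$j$}. For $0\le s\le nl/2$, let $\mathcal{Q}_{l,s}$ be the span of those
elements of $\PP_l$ which are products of $s$ minors and $nl-2s$ linear
factors. The next lemma is a special case of the description of powers of
determinantal ideals by De Concini, Eisenbud and Procesi \cite{DEP}. We
include a short proof.

\begin{lem}\label{lem:minors}
The space $\mathcal{Q}_{l,s}$ is the sum of the $\MM\lambda$-isotypic
components of $\PP_l$ with $\lambda_1\le nl-s$.
\end{lem}

\begin{proof}
Put $E=(\wedge^2V)^{\otimes s}\otimes V^{\otimes(nl-2s)}$. Then
$\mathcal{Q}_{l,s}$ is the image under $\pi$ of the span of the
$\sym{nl}$-translates of $E$ in $V^{\otimes nl}$. Each isotypic component
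of $V^{\otimes nl}$ is irreducible under $GL_n\times\sym{nl}$. So this span
is the sum of the components whose type $\MM\lambda$ occurs in $E$. By
Pieri's rule, the multiplicity of $\MM\lambda$ in $E$ is
$K_{\lambda'(2^s,1^{nl-2s})}$. This is positive exactly when $\lambda$ is
dominated by $(nl-s,s)$, that is, when $\lambda_1\le nl-s$.
\end{proof}

The number $f_\mu(-1/k)$ is positive if $\mu_1\le k$, and zero otherwise.
If $k\ge n$, the assertion follows from Lemma \ref{lem:positive}. So let
$m=n-k$ satisfy $1\le m<n/2$. By Lemmas \ref{lem:positive} and
\ref{lem:minors}, $\VV(-1/k)=(\mathcal{Q}_{1,m})^l$, and we must show that
this equals $\mathcal{Q}_{l,ml}$. It is clearly contained in
$\mathcal{Q}_{l,ml}$. For the reverse inclusion we adapt the proof of
Kempe's theorem given by Howard, Millson, Snowden and Vakil \cite{HMSV}.

A product of $ml$ minors and $l(n-2m)$ linear factors in $\PP_l$ defines a
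multigraph on $[n]$, with one edge for each minor and with all degrees at
most $l$. Fix a partition $[n]=J_1\sqcup J_2$ with $|J_1|,|J_2|\ge m$, and
call an edge \emph{inner} if both its ends lie in the same part. We claim
that the products without inner edges span $\mathcal{Q}_{l,ml}$.

Let $a,b,c$ be distinct columns, and let the transpositions of these
columns act on the corresponding copy of $V^{\otimes3}$. The images of
$1-(ac)$ and $1-(bc)$ span the orthogonal complement of $\Sym^3V$, which
contains the image of $1-(ab)$. Hence a minor on $\{a,b\}$ times a linear
factor at $c$ is a linear combination of similar products whose minors are
on $\{a,c\}$ or on $\{b,c\}$. This lowers the number of inner edges
whenever one part contains an inner edge and the other contains a linear
factor.

Let $e_p$ and $d_p$ be the numbers of inner edges and of linear factors in
$J_p$, and let $e$ be the number of edges between the parts. Then
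\[
e_1+e_2+e=ml,\qquad d_p=l|J_p|-2e_p-e,\qquad d_1+d_2=l(n-2m)>0 .
\]
If $e_1$ and $e_2$ are both positive, the reduction applies because some
$d_p$ is positive. If only one of them is, say $e_1>0=e_2$, it applies
because $d_2\ge ml-e=e_1>0$. The claim follows by induction on $e_1+e_2$.

Take a product without inner edges. Its graph is bipartite with degrees at
most $l$, so by K\"onig's theorem its edges can be divided into $l$
matchings. If two of the matchings differ in size by at least $2$, some
component of their union is a path with one more edge from the larger
matching, and we interchange the two matchings along this path. The sum of
the squares of the sizes decreases, so we finally reach $l$ matchings with
$m$ edges each. At every vertex, the number of linear factors equals the
number of matchings which miss that vertex. Giving one linear factor to
each such matching, we write our product as a product of $l$ elements of
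$\mathcal{Q}_{1,m}$. \qed

\section{Remarks on the remaining values of $\alpha$}

\subsection{Exceptional values outside the unit disc}

By \eqref{eq:circle}, $\EE_2$ has no point with $|\alpha|>1$. This is a
special feature of $n=2$.

\begin{prop}\label{prop:outside}
If $n\ge3$ and $l\ge3$, then $l/(l-2)\in\EE_{n,l}$.
\end{prop}

\begin{proof}
Let $Y$ have columns $y_i=(1,u_i,0,\dots,0)$, and write
$\partial_i=\partial/\partial u_i$. We set $x_{1j}=1$ for all $j$, which is
injective on $\PP_l$, and write $v_j=x_{2j}$ and $p=\sum_jv_j$. Then
\[
H=A_\alpha[Y]=\sum_\sigma\alpha^{\nu(\sigma)}\prod_j(1+u_{\sigma(j)}v_j).
\]
Put $b=\prod_{q=1}^{n-2}(1+q\alpha)$ and $f=(1+(n-1)\alpha)b$. The sum of
$\alpha^{\nu(\sigma)}$ over the $\sigma$ with $\sigma(j)=i$ is $b$ if
$i=j$, and $\alpha b$ otherwise. At $u=(t,\dots,t)$ we therefore have
$H=f\prod_j(1+tv_j)$ and
\[
\partial_iH=b\prod_j(1+tv_j)\cdot
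\Bigl(\alpha\sum_j\frac{v_j}{1+tv_j}+(1-\alpha)\frac{v_i}{1+tv_i}\Bigr).
\]
Also $\partial_i^2H=0$. It follows that, at $u=0$,
\begin{align*}
(\partial_1^2-\partial_2^2)H^l
&=l(l-1)f^{l-2}b^2(1-\alpha)(v_1-v_2)
\bigl(2\alpha p-(\alpha-1)(v_1+v_2)\bigr),\\
\textstyle(\sum_j\partial_j)(\partial_1-\partial_2)H^l
&=lf^{l-1}b\,(1-\alpha)(v_1-v_2)\bigl(lp-(v_1+v_2)\bigr).
\end{align*}
Since $H^l=T_\alpha([Y]^l)$, these two polynomials are the images under
$T_\alpha$ of their values at $\alpha=0$. Those values are linearly
independent because $n\ge3$. The images are linearly dependent when
$2\alpha=l(\alpha-1)$, that is, when $\alpha=l/(l-2)$.
\end{proof}

\subsection{The optimal radius}

Let $r_n=\inf\{|\alpha|\mid\alpha\in\EE_n\}$. Theorem \ref{thm:disc} and
Example \ref{ex:top} give
\[
\frac1{20}\le(n-1)\,r_n\le1 .
\]
The upper bound is attained for $n=2$ by \eqref{eq:circle}. By Theorem
\ref{thm:interval}, any point of $\overline{\EE_n}$ of modulus less than
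$1/(n-1)$ would have to be nonreal. We do not know whether
$r_n=1/(n-1)$ for all $n$, nor whether $\EE_n$ is bounded when $n\ge3$.

\end{document}
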